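\documentclass[prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Many-body delocalization by tuned spin quartets: a larger critical
disorder in chains with long-range transverse interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a chain of $N$ spins with the transverse interaction
$J_0/r^{\alpha}$ in random fields of width $W$. Counting resonances in typical
spin configurations gives a critical disorder $W_c\propto N^{4/3-\alpha}$ for
$\alpha\le1$ and $W_c\propto N^{1-2\alpha/3}$ for $1<\alpha<3/2$, up to
logarithms, and no power-law growth at larger $\alpha$. We find that
localization fails at much stronger disorder: $W_c\ge J_0N^{\kappa-o(1)}$, with
$\kappa=5/3-\alpha$ for $0<\alpha<2/3$ and $\kappa=1$ for every finite
$\alpha\ge2/3$. Reversing a vanishing fraction of the spins tunes many spin
quartets to resonance at once. These quartets form a chaotic Ising chain that
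connects $2^{N-o(N)}$ configurations, and a typical initial state decays into
the resulting band. The derivation uses perturbation theory, eigenstate
thermalization for a uniform Ising chain, and the golden-rule criterion of
avalanche theory.
\end{abstract}

\maketitle

\section{Introduction}

A disordered spin system is many-body localized if it remembers its initial
state forever, and chaotic if it loses that memory \cite{Review}. Trapped ions
allow this alternative to be studied with interactions of adjustable range
\cite{Smith}. They realize the Hamiltonian
\begin{equation}
H=\sum_{i<j}J_{ij}\sigma_i^x\sigma_j^x+\frac12\sum_i(B+\phi_i)\sigma_i^z,
\qquad J_{ij}=\frac{J_0}{|i-j|^{\alpha}},
\label{eq:H}
\end{equation}
where $B$ is fixed and the $\phi_i$ are independent and uniform in
$(-W/2,W/2)$. The critical disorder $W_c$ grows with the number of spins $N$,
and the question is how fast.

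Existing analytic estimates are of two kinds. The first counts resonant
transitions in a typical spin configuration
\cite{Yao,Burin15,Gornyi,Tikhonov,Scoquart}. For transverse interactions this
approach was introduced in Ref.~\cite{BurinXY}. Maksymov and Burin \cite{MB}
identified spin quartets as the dominant transitions and obtained
\begin{equation}
W_c\sim J_0\begin{cases}
N^{4/3-\alpha}\ln N, & 0<\alpha\le1,\\
N^{1-2\alpha/3}\ln^{2/3}N, & 1<\alpha<3/2 .
\end{cases}
\label{eq:MB}
\end{equation}
To our knowledge this is the largest asymptotic threshold derived for
Eq.~\eqref{eq:H}. The second kind of estimate looks for a chaotic spot, created
by a rare fluctuation of the fields, that starts an avalanche \cite{DH,Luitz}.
For rapidly decaying power laws it gives $\ln W_c\propto\sqrt{\ln N}$
\cite{GH}, which is slower than any power of $N$. Exact diagonalization of
short chains in related models likewise shows no rapid growth of $W_c$ at large
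$\alpha$ \cite{Schiffer,Shen}.

Neither estimate includes a spot that exists in a typical sample, but only in
rare \emph{spin configurations}. We construct such a spot and obtain
\begin{equation}
W_c\ge J_0N^{\kappa-o(1)},\qquad
\kappa=\max\left(\tfrac53-\alpha,\;1\right),\qquad 0<\alpha<\infty .
\label{eq:main}
\end{equation}
The exponent exceeds the earlier one by at least $1/3$ for every $\alpha$
(Table~\ref{tab}). In particular, $\alpha=3/2$ is no longer the boundary of
power-law growth.

\begin{table}[h]
\caption{Exponent of $N$ in the critical disorder.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $0<\alpha<2/3$ & $2/3\le\alpha\le1$ & $1<\alpha<3/2$ & $\alpha\ge3/2$\\
\hline
Earlier estimates \cite{MB,GH} & $4/3-\alpha$ & $4/3-\alpha$ & $1-2\alpha/3$ & $0$\\
Present lower bound & $5/3-\alpha$ & $1$ & $1$ & $1$
\end{tabular}
\end{ruledtabular}
\end{table}

Two ideas are taken from earlier work. The dependence of a transition energy on
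the other spins is the basis of spectral diffusion \cite{Gornyi}. De Roeck,
Huveneers, M\"uller and Schiulaz \cite{DHMS} argued that rare chaotic
configurations hybridize with all the others, in short-range systems that have
an ergodic phase at some energy density. Here no such phase is presupposed. The
new steps are to build the chaotic configurations from Eq.~\eqref{eq:H}, to show
that they remain chaotic while almost all spins are rearranged, and to find the
disorder up to which this is possible.

Equation~\eqref{eq:main} is derived in Sec.~\ref{sec:deloc}. It is a physical
derivation under three stated assumptions, not a mathematical theorem.
Section~\ref{sec:dyn} treats the Hamming distance and the time scales, and
Sec.~\ref{sec:concl} concludes. Appendix~\ref{app:pt} contains the perturbative
calculations and Appendix~\ref{app:lemma} proves a counting lemma.

\section{Delocalization due to tuned quartets}
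\label{sec:deloc}

\subsection{Definition of the threshold and assumptions}

We set $J_0=1$. Conjugation by $\sigma_i^x$ reverses one field without changing
the interaction, so we use the positive fields $h_i=|B+\phi_i|$. Their density
is $2/W$ on $(0,W/2-|B|)$. In a configuration $s_i=\pm1$ we write $x_i=h_is_i$.

We call the chain localized if, for a typical initial configuration, the
normalized Hamming distance at infinite time stays below $1/2$ by a finite
amount. The critical disorder is the value above which the chain is always
localized. It is therefore enough to establish delocalization at
\begin{equation}
W=N^{\kappa-\zeta}
\label{eq:W}
\end{equation}
for each fixed $0<\zeta<1/10$ and $N\to\infty$.

The small parameter is
\begin{equation}
g=S/W\lesssim N^{-2/3+\zeta},\qquad S=\max_i\sum_jJ_{ij}.
\end{equation}
A connected transition of $n$ spins first appears in order $n-1$, so a typical
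configuration has about $Ng^{n-1}$ resonances of this size. Resonant pairs,
including pairs that share a spin, involve a vanishing fraction $\sim g$ of the
chain. We diagonalize these isolated clusters and keep their states fixed.
Resonances of four or more spins are typically absent, because $Ng^3\ll1$. By
the usual count the chain is thus deeply localized.

Our assumptions are the following.

(A1) \emph{Perturbation theory.} Nonresonant couplings can be eliminated order
by order, as in Refs.~\cite{BurinXY,MB}, and ``configuration'' refers to the
resulting dressed spins. A transition of $n$ spins that conserves energy and the
parity $\prod_i\sigma_i^z$ has amplitude at least $N^{-Cn}$, with $C$ depending
on $\alpha$. This excludes a systematic cancellation, such as the one in the
free-fermion limit $\alpha=\infty$ (see Appendix~\ref{app:pt}).

(A2) \emph{Chaos in a uniform chain.} An Ising chain with comparable coupling,
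transverse field and longitudinal field obeys eigenstate thermalization in the
middle of its spectrum. This is well supported for nearest-neighbor coupling
\cite{Kim}. We use it for couplings that decay faster than the inverse square of
the distance, with vanishingly weak nonuniformity.

(A3) \emph{Golden-rule criterion} \cite{DH,Luitz,DHMS}. Two chaotic sets of
levels merge into one when the matrix element between them greatly exceeds their
level spacing. A discrete level dissolves in a chaotic set when its golden-rule
width greatly exceeds that spacing.

\subsection{Quartet amplitudes and diagonal interaction}

In third order, four spins with $x_1+x_2+x_3+x_4=0$ flip together with the
amplitude
\begin{equation}
V=-\frac{4\sum_{p=1}^4x_p\prod_{p'\ne p}J_{pp'}}
{(x_1+x_2)(x_1+x_3)(x_1+x_4)} .
\label{eq:V}
\end{equation}
The same order generates the interaction
$\sum_{i<j}U_{ij}\sigma_i^z\sigma_j^z$, with
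\begin{equation}
U_{ij}=4\sum_{q\ne i,j}\frac{h_ih_jJ_{ij}J_{iq}J_{jq}}
{(h_q^2-h_i^2)(h_q^2-h_j^2)} .
\label{eq:U}
\end{equation}
Both results are known \cite{BurinXY,MB} and are rederived in
Appendix~\ref{app:pt}.

For $h_i,h_j\sim W$, partial fractions turn Eq.~\eqref{eq:U} into sums of
independent terms with Cauchy tails. The widths of such terms add. Intermediate
spins $q$ with unrestricted fields therefore contribute
\begin{equation}
|U_{ij}^{\rm rand}|\sim\frac{J_{ij}\Sigma_{ij}}{W|h_i-h_j|}
\lesssim\frac{gJ_{ij}^2}{|h_i-h_j|},\qquad
\Sigma_{ij}=\sum_qJ_{iq}J_{qj}.
\label{eq:Urand}
\end{equation}
This is the typical size when $|h_i-h_j|\sim W$. For closer fields we use it
only as an upper bound. We used
$J_{ij}\lesssim\Sigma_{ij}\le2^{\alpha+1}SJ_{ij}$. The left inequality comes
from a neighbor of $i$, and the right one holds because one of $|i-q|$ and
$|j-q|$ is at least $|i-j|/2$. The probability of exceeding
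Eq.~\eqref{eq:Urand} by a factor $\Lambda$ is at most of order
$\ln(N\Lambda)/\Lambda$.

The origin of the new exponent can now be seen. At distance $N$ the interaction
is $U\sim N^{-2\alpha}\max(1,N^{1-\alpha})/W^2$. Quartets with amplitude of
order $U$ have a density of about $N^3/W$ per unit energy mismatch, and the
condition $N^3U/W\sim1$ gives the powers in Eq.~\eqref{eq:MB}. That condition
requires a mismatch smaller than $U$. By reversing other spins, however, one can
cancel a mismatch as large as
\begin{equation}
T_*\sim\sum_j|U_{ij}|\sim\max(1,N^{2-3\alpha})/W^2\gg U .
\end{equation}
The condition $N^3T_*/W\sim1$ gives $W\sim N^{\kappa}$. The rest of this section
shows that quartets tuned in this way do delocalize typical states.

\subsection{Construction of the chaotic spot}
\label{sec:spot}

Choose a small $\delta>0$ and define
\begin{equation}
Q=N^{\delta},\quad R=N/Q,\quad r=N/Q^2,\quad k=\ln^4N,\quad w=W/20 .
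\end{equation}
We ignore rounding to integers. Constants may depend on $\alpha$, and $\delta$
is taken so small that every exponent $O(\delta)$ below is less than $\zeta$.
Powers of $\ln N$ are negligible against powers of $Q$.

We select $k$ quartets of size $r$, with quartet $a=1,\dots,k$ near the site
$aR$. Let $\tau_a^z=1$ denote its state in the initial configuration $s$, and
$\tau_a^z=-1$ the state with all four spins reversed. All other spins are called
spectators, and $z$ is their configuration. The quartets will be chosen so that,
at fixed $z$,
\begin{equation}
H_{\rm spot}=E(z)+\sum_a\left[\varepsilon_a(z)\tau_a^z+V\tau_a^x\right]
+K\sum_{a<b}\frac{\tau_a^z\tau_b^z}{|a-b|^{\gamma}},
\qquad K=V,\quad\gamma>2,
\label{eq:spot}
\end{equation}
with relative errors $O(1/k)$ in the coefficients. The choice $K=V$ is made for
definiteness, and any fixed ratio is possible. All positions below are
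prescribed to within $r/k$.

\subsubsection{Case of $0<\alpha\le1$}

Place spins $1,2,4,3$, in this order, at $aR$, $aR+r$, $aR+2r$, $aR+3r$, and
require
\begin{equation}
x_1=2w+a\nu,\quad x_3=w+a\nu,\quad x_1+x_2=\Delta,\quad x_3+x_4=-\Delta .
\end{equation}
The first two conditions are imposed to within $\nu/k$ and the last two to
within $\Delta/k$. The step $\nu$ is fixed below. The quartet consists of two
weakly mixed pairs, and we define $\Delta$ through their mixing angle,
\begin{equation}
\theta=r^{-\alpha}/\Delta=Q^2g\ll1,\qquad\Delta=WN^{-1+O(\delta)} .
\end{equation}
To leading order, the sum in Eq.~\eqref{eq:V} is
$(x_1+x_3)(6^{-\alpha}-2^{-\alpha})r^{-3\alpha}$ and the denominator is
$\Delta(x_1+x_3)w$. The interaction between quartets comes from the terms of
Eq.~\eqref{eq:U} in which $q$ is the pair partner of $i$ or $j$
(Appendix~\ref{app:pt}). The results are
\begin{equation}
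V=\frac{4(2^{-\alpha}-6^{-\alpha})\theta}{w\,r^{2\alpha}},\qquad
K=\frac{16\alpha\theta r}{\nu R^{2\alpha+1}},\qquad\gamma=2\alpha+2 .
\label{eq:VK1}
\end{equation}
We obtain $K=V$ by setting
$\nu=4\alpha wQ^{-2\alpha-1}/(2^{-\alpha}-6^{-\alpha})$. By
Eq.~\eqref{eq:Urand}, the remaining terms of the interaction are at most of
order $gR^{-2\alpha}/\nu\sim K/Q$, up to logarithms.

\subsubsection{Case of $\alpha>1$}

Take spins 1 and 2 to be nearest neighbors at $aR$. Place spin 3 at $aR+r$ and
spin 4 at $aR-r$. Let spin 0 be the left neighbor of spin 3; it is a spectator.
Require, to within $\Delta/k$,
\begin{equation}
(x_1,x_2,x_3,x_4)=(1,2,4,-7)\,w,\qquad h_0-h_3=\Delta=\sqrt{15}\,wQ^{-\alpha}.
\end{equation}
The sum in Eq.~\eqref{eq:V} is dominated by $p=1,2$ and equals
$(x_1+x_2)r^{-2\alpha}$. The interaction between two quartets is dominated by
the coupling between their spins 3, mediated by either spin 0. Each of these two
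terms equals $(|a-b|R)^{-2\alpha}/\Delta^2$. Hence
\begin{equation}
V=\frac{2}{15w^2r^{2\alpha}},\qquad K=\frac{2}{\Delta^2R^{2\alpha}}=V,
\qquad\gamma=2\alpha .
\label{eq:VK2}
\end{equation}
All other terms are at most of order
$R^{-2\alpha}/(\Delta W)\sim KQ^{-\alpha}$, up to logarithms.

In both cases, higher orders change $V$ and $K$ by relative amounts
$gN^{O(\delta)}\ll1/k$. The second-order shifts of the fields are at most of
order $g\ll\Delta/k$, so they do not affect the denominators used above.

\subsubsection{Number of available quartets}

We also require that $|\varepsilon_a|\le T$ in the initial configuration, where
\begin{equation}
T=\begin{cases}
rV/Q, & \alpha<2/3,\\
Q^{-2\alpha}/W^2, & \alpha\ge2/3 .
\end{cases}
\label{eq:T}
\end{equation}
In both cases $T=T_*N^{O(\delta)}$ and $T/V\ge N^{1-O(\delta)}$.

For $\alpha\le1$, each of the two pairs can be chosen in
$(r/k)^2\nu\Delta/(kW)^2=N^{1+O(\delta)}$ ways. The mismatch of the resulting
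quartets is spread over a width $\Delta/k=WN^{-1+O(\delta)}$ around zero. For
$\alpha>1$, the pair $(1,2)$, the pair $(0,3)$ and spin 4 can each be chosen in
$N^{1-O(\delta)}$ ways, and the spread is $\Delta/k=WN^{-O(\delta)}$.
Prescribing the initial spin orientations costs a constant factor. In either
case, the mean number of suitable quartets for a given $a$ is
\begin{equation}
n_c=N^{3+O(\delta)}\,T/W=N^{3\zeta+O(\delta)}\gg k .
\label{eq:nc}
\end{equation}
Two distinct candidates differ in at least one field. The probability that both
mismatches are below $T$ is thus of the order of the product of the separate
probabilities, even if the candidates share spins. Only a fraction
$N^{-1+O(\delta)}$ of candidate pairs do share spins. The relative variance of
the count is therefore a negative power of $N$. By Chebyshev's inequality, all
$k$ quartets exist with probability tending to one.

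\subsection{Tuning the spot}
\label{sec:tune}

In the initial configuration the spot is frozen, since typically
$|\varepsilon_a|\sim T\gg V$. We now find a nearby spectator configuration $z$
such that
\begin{equation}
\varepsilon_a(z)=V+O(\xi)\ \ \text{for all }a,\qquad
|E(z)-E_s|\le\xi,\qquad\xi=V/k,
\label{eq:tuned}
\end{equation}
where $E_s$ is the initial energy. The procedure below only identifies this
configuration. The system reaches it by tunneling (Sec.~\ref{sec:thr}).

Reversing spectator $j$ changes $\varepsilon_a$ by $-2u_{aj}z_j$. To leading
order $u_{aj}=\sum_ps_pU_{pj}$, with the sum taken over quartet $a$. We use two
kinds of spectators.

The \emph{control spins} of quartet $a$ have $5w/4<h_j<7w/4$ and lie at a
distance $\rho$ to the right of its spin 3, with
$Q\le\rho\le\rho_1=RQ^{-1/4}$. From Eqs.~\eqref{eq:U}, \eqref{eq:Urand} and
\eqref{eq:uj}, their typical coupling is
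\begin{equation}
u(\rho)\sim\begin{cases}
\theta\rho^{-\alpha}(\rho+r)^{-\alpha}/W+\rho^{-\alpha}\Sigma_{3j}/W^2,
& \alpha\le1,\\
\rho^{-2\alpha}/(\Delta W), & \alpha>1 .
\end{cases}
\end{equation}
After spins with atypical couplings are discarded, this has three consequences.
\begin{enumerate}
\item The couplings cover all needed scales. The function $u(\rho)$ changes by a
bounded factor when $\rho$ doubles. It decreases from
$u(Q)\gtrsim Q^{-2\alpha}/W^2$ to $u(\rho_1)\lesssim VQ^{-\alpha/2}\ll\xi$. For
$\alpha\le1$ it passes through $u(r)\sim V$.
\item Each interval $(\rho,2\rho)$ contains of order $\rho\ge Q$ control spins
with either sign of $u_{aj}z_j$.
\item Each control spin addresses one quartet. Its coupling to the others is
smaller by $u(R)/u(\rho)\lesssim Q^{-\alpha/2}$, up to logarithms.
\end{enumerate}

The \emph{remote spins} are the other nonresonant spectators with
\begin{equation}
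\max_a|u_{aj}|\le\beta=VQ^{-2\alpha}.
\end{equation}
At distance of order $N$ the typical coupling is $VQ^{-4\alpha}$ for
$\alpha\le1$ and $VQ^{-3\alpha}$ for $\alpha>1$. Hence all but $o(N)$ spins are
remote. We set aside $N/Q$ of them to balance the energy.

The tuning proceeds in rounds. In each round we record the detunings
$\varepsilon_a-V$, rounded to a grid of spacing $\xi$. Let $d$ be the largest
recorded magnitude. If $d\le20\xi$, we stop. Otherwise we flip unused control
spins of the appropriate sign to cancel each recorded detuning to within $d/4$.
Properties 1 and 2 allow this with $O(1)$ flips per quartet. The only exception
is $\alpha<2/3$ with $d>V$, where we use $O(d/V)\le O(r/Q)$ spins at
$\rho\sim r$.

Each control flip is accompanied by the flip of a set-aside spin with
$8w<h_j<9w$, oriented against the accumulated change of Zeeman energy. This
keeps the total change of energy of order $W$.

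The control spins used have couplings at least of order $\xi$, and
$\xi\gg k\beta$. The set-aside spins therefore shift the detunings by $o(d)$. By
property 3, so do the control spins of other quartets. Higher-order terms alter
the couplings by a small relative amount and also contribute $o(d)$. The next
value of $d$ is then at most
\begin{equation}
d/4+2\xi+o(d)<d/2,
\end{equation}
and the procedure ends after $O(\ln N)$ rounds. Since the detunings are recorded
anew in each round, errors do not accumulate.

Finally we use $C'\ln N$ further set-aside spins. For large $C'$, their
configurations of either parity cover an energy interval much wider than $W$,
with spacing much smaller than $\xi$. We choose one that restores the initial
parity and satisfies the energy condition in Eq.~\eqref{eq:tuned}. This shifts
$\varepsilon_a$ by only $O(\beta\ln N)\ll\xi$.

The spot is now a nearly uniform Ising chain, chaotic by (A2), and the center of
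its spectrum lies at $E_s$. Its configurations differ from $s$ in at most $m$
spins, where
\begin{equation}
m=\begin{cases}
O(kN/Q^3), & \alpha<2/3,\\
O(\ln^5N), & \alpha\ge2/3 .
\end{cases}
\label{eq:m}
\end{equation}

\subsection{Growth of the spot}
\label{sec:growth}

The usual avalanche argument does not yet apply, because the spot can detune
itself by flipping other spins. We must show that it can reach many
configurations while staying tuned.

Divide the remote spins that were not set aside into $M$ groups of
$\ell=\ln^2N$ spins, so that $M\ell=N-o(N)$. Let $y$ be their configuration. A
\emph{line} is a set of $2^{\ell}$ configurations that agree outside one group.

\medskip\noindent\textbf{Lemma.} \emph{Let $\Phi$ be a function on
$\{\pm1\}^{M\ell}$ that takes at most $P$ values on each line, except for a
fraction $\lambda$ of the lines. Let $\mathcal K(y)$ be the set reached from $y$
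in $M$ steps, where step $i$ may change only group $i$ and must preserve $\Phi$.
Then the average over all $y$ satisfies}
\begin{equation}
\langle\log_2|\mathcal K(y)|\rangle\ge M(1-\lambda)(\ell-\log_2P).
\label{eq:lemma}
\end{equation}

The proof is in Appendix~\ref{app:lemma}. To apply the lemma, fix the initial
values of all spins outside the groups and run the tuning procedure for each
$y$. A random $y$ shifts $\varepsilon_a$ by at most about $\beta\sqrt N\ll T$.
The same quartets therefore serve for all $y$ except a fraction
$\exp(-N^{1-O(\delta)})$, and we count lines containing such $y$ as exceptional.

Define $\Phi(y)$ as the list of (i) all recorded detunings, (ii) the final state
of the last $C'\ln N$ spins, (iii) the parity of $y$, and (iv) the integer part
of $E_s(y)/\xi$. Two configurations with equal $\Phi$ are tuned by exactly the
same flips. They also have equal parity, and their energies agree to within
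$O(\xi)$.

Along a line, each detuning varies by $O(\ell\beta)$. Give the grid of each
record an independent random offset. The probability that any of the
$O(k\ln N)$ records varies along a given line is then
\begin{equation}
\lambda=O(k\ln N\cdot\ell\beta/\xi)\le Q^{-\alpha}.
\end{equation}
We fix offsets for which the fraction of such lines obeys this bound. On the
other lines only items (ii)--(iv) vary, so
$P=2^{C'\ln N}O(\ell W/\xi)=N^{O(1)}$. The right side of Eq.~\eqref{eq:lemma} is
$M\ell\,[1-O(1/\ln N)]$. Since $\log_2|\mathcal K|\le M\ell$, Markov's
inequality gives
\begin{equation}
|\mathcal K(y)|=2^{N-o(N)}
\label{eq:K}
\end{equation}
for all but a vanishing fraction of $y$.

Each element of $\mathcal K(y)$ labels a block of $2^k$ spot levels that
satisfies Eq.~\eqref{eq:tuned}, with the same $E_s$ to within $\xi$. Blocks
related by one step differ in an even number of spins, at most $\ell$. By (A1)
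they are coupled with an amplitude $A\ge N^{-C\ell}$.

The step also changes the fields $\varepsilon_a$, by an amount
$\delta\varepsilon$. This is one of $3^{\ell}$ signed sums of random couplings,
each coupling being a power of $N$, so $\delta\varepsilon\ge N^{-C\ell}$ as
well. The spot eigenstates $\mu$ and $\mu'$ of the two blocks obey
\begin{equation}
(e_{\mu'}-e_{\mu})\langle\mu'|\mu\rangle
\simeq\langle\mu'|\textstyle\sum_a\delta\varepsilon_a\tau_a^z|\mu\rangle,
\end{equation}
where $e_\mu$ and $e_{\mu'}$ are measured from the block centers. For levels of
equal total energy, $|e_{\mu'}-e_\mu|=O(\xi)<V$. By (A2) their overlap is at
least of order $(\delta\varepsilon/V)2^{-k/2}$. The level spacing is $V2^{-k}$.
Up to powers of $k$, the ratio of the matrix element to the spacing is therefore
\begin{equation}
G\gtrsim\frac{A\,\delta\varepsilon}{V^2}\,2^{k/2}
\ge\exp\left[\tfrac12\ln2\,\ln^4N-O(\ln^3N)\right]\to\infty .
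\end{equation}
By (A3) the blocks merge. Each block is reached in at most $M<N$ steps and
$M/G^2\to0$, so the length of these paths cannot restore localization. The
result is a chaotic band around $E_s$ with the level spacing
\begin{equation}
\delta E=2^{-N+o(N)}.
\label{eq:spacing}
\end{equation}

The transitions left out do not destroy this band. Pair transitions have
frequencies at least of order $N^{-\alpha}\gg V$, and larger transitions with
amplitudes $A'>V$ are typically nonresonant. Transitions with $A'<V$ broaden the
spot levels by at most
\begin{equation}
\sum A'^2/W\le V\sum|A'|/W\lesssim VNg^3N^{O(\delta)}\ll V,
\end{equation}
which leaves the density of states of a block unchanged. Mixing with untuned
configurations reduces the matrix element and the spacing in the same
proportion, so it slows the dynamics without reducing $G$ \cite{DHMS}.

\subsection{Localization threshold}
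\label{sec:thr}

The initial configuration lies at the energy of the band, has the same parity,
and differs from one of its blocks in at most $m$ spins. By (A1), its
golden-rule width is
\begin{equation}
\Gamma\ge\exp[-O(m\ln N)].
\label{eq:Gamma}
\end{equation}
Equation~\eqref{eq:m} gives $m\ln N=o(N)$ for every $\alpha$. Comparison with
Eq.~\eqref{eq:spacing} yields
\begin{equation}
\Gamma/\delta E=2^{N-o(N)}.
\label{eq:ratio}
\end{equation}
Reaching the spot thus costs a subexponential factor, while the spot gives
access to exponentially many states. By (A3), a typical configuration dissolves
in the band. This happens at the disorder \eqref{eq:W} for arbitrarily small
$\zeta$, which gives Eq.~\eqref{eq:main}.

For $\alpha\ge2/3$, every transition used involves only a power of $\ln N$
spins. The amplitude bound in (A1) can then be weakened to
$\exp[-(n\ln N)^C]$, provided that $k$ is taken to be a higher power of $\ln N$.

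\section{Long-time dynamics}
\label{sec:dyn}

\subsection{Hamming distance}

We now check that Eq.~\eqref{eq:ratio} implies a complete loss of memory. The
initial state is spread over at least $\Gamma/\delta E$ eigenstates $\psi$, so
$|\langle\psi|s\rangle|^2\le2^{-N+o(N)}$. The time-averaged probability of any
configuration $s'$ is
\begin{equation}
\sum_\psi|\langle\psi|s\rangle|^2|\langle\psi|s'\rangle|^2
\le\max_\psi|\langle\psi|s\rangle|^2\le2^{-N+o(N)}.
\end{equation}
For any fixed $c>0$, at most $2^{N+1}e^{-2c^2N}$ configurations have a
normalized Hamming distance from $s$ that differs from $1/2$ by more than $c$.
Their total probability vanishes, and hence
\begin{equation}
D(\infty)=\tfrac12-o(1).
\end{equation}
Dressing affects a vanishing fraction of the spins, so the same limit holds for
the physical spins. At this disorder, Eq.~\eqref{eq:MB} would predict
$D(\infty)\to0$.

\subsection{Time scales and finite sizes}

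The relaxation is slow. Equations~\eqref{eq:m} and \eqref{eq:Gamma} bound the
lifetime $t$ of the initial state by
\begin{equation}
\ln t\lesssim\begin{cases}
N^{1-3\delta}\ln^5N, & \alpha<2/3,\\
\ln^6N, & \alpha\ge2/3 .
\end{cases}
\end{equation}
Both bounds are far below the Heisenberg time, for which $\ln t\sim N$.

The construction needs $4\ln^4N$ spins for the spot alone. It says nothing about
the chains with $N\le16$ diagonalized in Ref.~\cite{MB}, or about experiments
with 50 ions. Equation~\eqref{eq:MB} still marks the disorder below which
typical configurations contain interacting resonances, and it can describe such
data.

For eigenstates at large $N$, however, Eq.~\eqref{eq:MB} is a crossover inside
the delocalized regime. In particular, dividing $J_0$ by the size dependence in
Eq.~\eqref{eq:MB}, as proposed in Ref.~\cite{MB}, does not give a finite
threshold. The rescaled $W_c$ still diverges at least as $N^{1/3-o(1)}$. The
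stability argument given there considers spots of neighboring spins with small
fields, which do not include the spots constructed here.

\section{Conclusion}
\label{sec:concl}

Under assumptions (A1)--(A3), the critical disorder of the chain \eqref{eq:H}
satisfies
\begin{equation}
W_c\ge J_0\begin{cases}
N^{5/3-\alpha-o(1)}, & 0<\alpha<2/3,\\
N^{1-o(1)}, & 2/3\le\alpha<\infty .
\end{cases}
\end{equation}
The increase over Eq.~\eqref{eq:MB} arises because the relevant energy window
for a quartet is the whole range over which the other spins can shift it. For
$\alpha>2/3$ nearby spins set this range, and the exponent is then independent
of $\alpha$.

We have not derived a matching upper bound. A rough estimate suggests that
quartets cannot give a larger exponent. The number $n$ of tunable quartets with
amplitude $v<U$ is at most about $(N^3T_*/W)(U/v)$. Their mutual interaction
spreads their energies over $U\sqrt n$, which leaves
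$\sqrt n\,v/U\lesssim(N^3T_*/W)^{1/2}$ resonances per configuration. This number
is small for $W\gg N^{\kappa}$. Spots made of other transitions are not
excluded.

The mechanism should also apply to other models. With a direct interaction
$\sigma_i^z\sigma_j^z/|i-j|^{\alpha}$, pairs can replace quartets and
$T_*\sim\max(1,N^{1-\alpha})$. The count $N^2T_*/W\sim1$ then suggests the
exponent $\max(3-\alpha,2)$, compared with $2-\alpha$ from typical resonances
\cite{Burin15,Tikhonov}. We leave this as a conjecture.

\appendix

\section{Perturbation theory}
\label{app:pt}

Flipping a set of spins lowers the Zeeman energy by the sum of their $x_i$. This
sum is the energy denominator of the corresponding intermediate state.

\emph{Quartet amplitude.} Disconnected processes cancel on the energy shell. The
connected third-order processes are those in which one spin flips in turn with
each of the other three. If that spin is 1, the coefficient of
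$J_{12}J_{13}J_{14}$ is a sum over the orderings $(i,j,q)$ of $(2,3,4)$,
\begin{equation}
\sum\frac1{(x_1+x_i)(x_i+x_j)}=-\sum\frac1{(x_j+x_q)(x_i+x_j)}
=\frac{4x_1}{(x_2+x_3)(x_2+x_4)(x_3+x_4)} .
\end{equation}
On the energy shell the last denominator equals
$-(x_1+x_2)(x_1+x_3)(x_1+x_4)$ and is symmetric in all four spins. Adding the
four choices of the central spin gives Eq.~\eqref{eq:V}.

\emph{Diagonal interaction.} The six orderings of the bonds of a triangle $ijq$
shift the energy by
\begin{equation}
2J_{ij}J_{iq}J_{jq}\sum_{\rm cyc}\frac1{(x_i+x_j)(x_i+x_q)}
=2J_{ij}J_{iq}J_{jq}\sum_{\rm cyc}F_i\,(x_i-x_j)(x_i-x_q),
\end{equation}
where $F_i=[(h_i^2-h_j^2)(h_i^2-h_q^2)]^{-1}$. Since $F_i+F_j+F_q=0$, the
coefficient of $x_ix_j$ in the last sum is $F_q-F_i-F_j=2F_q$. This gives
Eq.~\eqref{eq:U}.

\emph{Coupling of quartets for $\alpha\le1$.} Here $h_1-h_2=\Delta$. The term
$q=2$ of $U_{1j}$ is $2\theta h_jJ_{1j}J_{2j}/(h_j^2-h_1^2)$, and the term $q=1$
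of $U_{2j}$ is its negative to leading order. The two add in $u_{aj}$ because
$s_2=-s_1$. The pair $(3,4)$ has $h_3-h_4=-\Delta$ and enters with the opposite
sign. Thus
\begin{equation}
u_{aj}\simeq4\theta h_j\left[\frac{J_{1j}J_{2j}}{h_j^2-h_1^2}
-\frac{J_{3j}J_{4j}}{h_j^2-h_3^2}\right].
\label{eq:uj}
\end{equation}
For control spins $h_3<h_j<h_1$, so the two terms cannot cancel.

Now let $j$ be spin 1 or 2 of a quartet $b>a$, at distance $L\simeq(b-a)R$. The
first term becomes $2\theta L^{-2\alpha}/[\nu(b-a)]$, and the second is smaller
by a factor of order $k\nu/w$ or less. The two spins have opposite orientations
and are separated by $r$. Together they contribute
\begin{equation}
\frac{2\theta}{\nu(b-a)}\left(-r\,\partial_LL^{-2\alpha}\right)
=\frac{4\alpha\theta r}{\nu R^{2\alpha+1}(b-a)^{2\alpha+2}} .
\end{equation}
The difference between their fields is negligible because $\Delta/\nu\ll r/L$.
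Exchanging $a$ and $b$ reverses both the field difference and the spatial
derivative, and gives an equal term. The pairs $(3,4)$ have both the detuning
and the spatial order reversed, and give two more equal terms. The sum of the
four terms is $K/(b-a)^{\gamma}$, with $K$ and $\gamma$ as in
Eq.~\eqref{eq:VK1}.

\emph{Larger transitions.} For even $n$, the leading $n$-spin amplitude is a sum
over trees, and distinct trees carry distinct products of couplings. Consider
the tree with one central spin, with $x_1=-(n-1)x$ and all other $x_i=x$. After
$j$ steps the denominator is $jx$ for even $j$ and $(j-n+1)x$ for odd $j$, in
every ordering. The coefficient of this tree therefore has magnitude
\begin{equation}
\frac{(n-1)!}{[(n-2)!!]^2\,|x|^{n-2}}\ne0 .
\end{equation}
The amplitude is thus not identically zero as a function of couplings and
fields, and each tree has a natural size of at least $N^{-Cn}$. This motivates
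the bound in (A1) but does not prove it.

\section{Proof of the lemma}
\label{app:lemma}

Split each line into classes on which $\Phi$ is constant. Draw $y$ uniformly. At
step $i=1,\dots,M$, replace the current configuration by a uniformly chosen
member of its class on the line of group $i$. Each step preserves the uniform
distribution.

Consider a line with at most $P$ classes, of sizes $2^{\ell}p_1,
2^{\ell}p_2,\dots$, where $\sum_jp_j=1$. The mean entropy of the choice made on
this line is
\begin{equation}
\sum_jp_j\log_2(2^{\ell}p_j)=\ell+\sum_jp_j\log_2p_j\ge\ell-\log_2P .
\end{equation}
On exceptional lines the entropy is nonnegative. By the chain rule, the entropy
of all $M$ choices, conditioned on $y$, is at least
$M(1-\lambda)(\ell-\log_2P)$.

Each group is changed at most once, so $y$ and the final configuration determine
all the choices. The final configuration therefore has the same conditional
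entropy. It lies in $\mathcal K(y)$, so this entropy is at most
$\langle\log_2|\mathcal K(y)|\rangle$. This proves Eq.~\eqref{eq:lemma}. The
argument is a variant of the standard entropy method behind Han's inequality
\cite{Han}.

\begin{thebibliography}{99}
\bibitem{Review} D. A. Abanin, E. Altman, I. Bloch, and M. Serbyn, Rev. Mod.
Phys. \textbf{91}, 021001 (2019).
\bibitem{Smith} J. Smith \emph{et al.}, Nat. Phys. \textbf{12}, 907 (2016).
\bibitem{Yao} N. Y. Yao \emph{et al.}, Phys. Rev. Lett. \textbf{113}, 243002
(2014).
\bibitem{Burin15} A. L. Burin, Phys. Rev. B \textbf{91}, 094202 (2015).
\bibitem{Gornyi} I. V. Gornyi, A. D. Mirlin, D. G. Polyakov, and A. L. Burin,
Ann. Phys. (Berlin) \textbf{529}, 1600360 (2017).
\bibitem{Tikhonov} K. S. Tikhonov and A. D. Mirlin, Phys. Rev. B \textbf{97},
214205 (2018).
\bibitem{Scoquart} T. Scoquart, I. V. Gornyi, and A. D. Mirlin,
arXiv:2402.10123.
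\bibitem{BurinXY} A. L. Burin, Phys. Rev. B \textbf{92}, 104428 (2015).
\bibitem{MB} A. O. Maksymov and A. L. Burin, Phys. Rev. B \textbf{101}, 024201
(2020), arXiv:1905.02286.
\bibitem{DH} W. De Roeck and F. Huveneers, Phys. Rev. B \textbf{95}, 155129
(2017).
\bibitem{Luitz} D. J. Luitz, F. Huveneers, and W. De Roeck, Phys. Rev. Lett.
\textbf{119}, 150602 (2017).
\bibitem{GH} S. Gopalakrishnan and D. A. Huse, Phys. Rev. B \textbf{99}, 134305
(2019).
\bibitem{Schiffer} S. Schiffer, J. Wang, X.-J. Liu, and H. Hu,
arXiv:1908.04031.
\bibitem{Shen} L. Shen, B. Guo, and Z. Sun, arXiv:2601.13485.
\bibitem{DHMS} W. De Roeck, F. Huveneers, M. M\"uller, and M. Schiulaz, Phys.
Rev. B \textbf{93}, 014203 (2016).
\bibitem{Kim} H. Kim, T. N. Ikeda, and D. A. Huse, Phys. Rev. E \textbf{90},
052105 (2014).
\bibitem{Han} T. S. Han, Inf. Control \textbf{36}, 133 (1978).
\end{thebibliography}

\end{document}
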